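\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\length}{\operatorname{length}}

\begin{document}

\title[From homotopies to isotopies by counting modulo two]
{From homotopies to isotopies\\ by counting modulo two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Chambers and Liokumovich that a homotopy
between non-contractible simple closed curves on a Riemannian surface can be replaced
by an isotopy, with an arbitrarily small increase in the maximal length. We also
reprove their theorem on contracting a curve traversed twice.

We break the homotopy into arbitrary changes inside small discs, and treat all such
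changes at once using a skein relation modulo $2$. This removes the singularity theory
of families of curves and the case analysis of Reidemeister moves from the proof.
\end{abstract}

\section{Introduction}

The purpose of this article is to give a simple proof of the following theorem of
G.~R.~Chambers and Y.~Liokumovich \cite[Theorem 1.1]{CL}. As in their proof, curves are
smooth and closed, a simple curve is an embedded one, and an isotopy is a homotopy of
simple curves. We write $\gamma_t$ for the curves of a homotopy $\gamma$, and $-c$ for
the reverse of a curve $c$.

\begin{theorem}
\label{thm:main}
Let $M$ be a Riemannian surface, which may have boundary and need not be compact or
orientable. Suppose that $\gamma$ is a homotopy through curves of length at most $L$,
and that $\gamma_0$ and $\gamma_1$ are simple and non-contractible. Then, for every
$\epsilon>0$, we can join $\gamma_0$ to $\gamma_1$ by an isotopy whose curves have length
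at most $L+\epsilon$.
\end{theorem}

Without the length bound, this is due to R.~Baer \cite{Ba} and D.~B.~A.~Epstein \cite{E}.
The quantitative statement and its proof have been applied to sweepouts of spheres
\cite{CL2}, to the complexity of optimal homotopies \cite{CMO}, and to diagrams of split
links \cite{LMS}. The last of these articles contains a detailed adaptation of the argument
of \cite{CL}, which is the only earlier proof that we know.

Our methods also give a quick proof of the other main result of that paper
\cite[Theorem 1.2]{CL}.

\begin{theorem}
\label{thm:double}
Let $\alpha$ be a curve on an orientable Riemannian surface, possibly with boundary.
If the curve $2\alpha$, which runs twice around $\alpha$, has a contraction through curves
of length at most $L$, then for every $\epsilon>0$ the curve $\alpha$ has one through curves
of length at most $L+\epsilon$.
\end{theorem}

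We will deduce Theorem \ref{thm:main} from a statement about more general homotopies,
for which we need some terminology.

\begin{definition}
A curve is \emph{normal} if it is an immersion whose only self-intersections are transverse
double points, called \emph{crossings}. In a small disc around a crossing there are two
ways to reconnect the four ends by disjoint arcs. Choosing one of them at every crossing
gives an embedded $1$-manifold, called a \emph{smoothing} of the curve. A connected smoothing
is a \emph{resolution}.
\end{definition}

\begin{theorem}
\label{thm:general}
Let $\gamma$ be a homotopy through non-constant curves of length less than $L$, with
$\gamma_0$ simple. For every $\epsilon>0$, there is an isotopy through curves of length less
than $L+\epsilon$ from $\gamma_0$ to a resolution of an arbitrarily small normal perturbation
of $\gamma_1$. If $\gamma_1$ is simple, then the isotopy can be made to end at $\gamma_1$
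or at $-\gamma_1$.
\end{theorem}

The idea of finding the isotopy among resolutions by a parity argument belongs to Chambers
and Liokumovich. They use parametric multijet transversality and normal forms of singularities
to reduce the homotopy to Reidemeister moves. They then list the ways in which a resolution
can respond to each move, assemble these into a graph, and check the degrees of its vertices.
A second induction over the moves controls the orientation of the final curve.

We never examine the singular curves of the homotopy. We allow any change of the curve inside
a small disc, however complicated, and a single identity (Lemma \ref{lem:skein}) supplies the
parity for all of these changes. The orientation is read off from a winding number modulo $4$.
No result of \cite{CL} is used.

The tools are classical. The identity is the skein relation of Kauffman's bracket \cite{K} at
$A=1$, reduced modulo $2$, combined with the linear independence of non-crossing pairings, which
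goes back to Rumer, Teller and Weyl \cite{RTW}. We prove both. The discs come from the usual
fragmentation by a partition of unity and from the length--area argument of Courant and
Lebesgue, and lengths are controlled by Alexander's shrinking trick.

Section 2 contains the proof of Theorem \ref{thm:general}. In Section 3 we settle the
orientation and obtain Theorem \ref{thm:main}. Section 4, which is not needed for
Theorem \ref{thm:main}, proves Theorem \ref{thm:double}.

\section{Proof of Theorem \ref*{thm:general}}

We begin with reductions that apply to all three theorems. Since $\epsilon$ is arbitrary,
we may assume that all lengths in $\gamma$ are strictly less than $L$. We may also assume that
$M$ is connected and, after flowing for a short time along a compactly supported inward-pointing
vector field, that $\gamma$ avoids $\partial M$. Small $C^1$ perturbations of the end curves are
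harmless: geodesic interpolation undoes them through curves of almost the same length, and
these curves are simple if the unperturbed curve is.

We take $\gamma$ to be smooth. (A continuous homotopy of rectifiable curves with smooth ends
can be smoothed: make it stationary near its ends, mollify it in a Euclidean space containing
$M$ isometrically, and project back to $M$. This increases the maximal length by as little as
we like.)

Fix $R>0$ so small that, around each point in the image of $\gamma$, geodesic polar coordinates
$(u,\theta)$ are defined for $u<2R$, and the metric $du^2+G(u,\theta)^2d\theta^2$ has $G$
increasing in $u$. Our first lemma replaces the homotopy by finitely many local changes.

\begin{lemma}
\label{lem:fragment}
There are normal curves $c_0,\dots,c_m$ of length less than $L$, and closed geodesic discs
$D_1,\dots,D_m$ of radii $\rho_i<R$ centered on the image of $\gamma$, with the following
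properties.
\begin{enumerate}
\item Each $c_i$ is as $C^1$-close as we like to some $\gamma_t$, where $t=0$ for $c_0$ and
$t=1$ for $c_m$.
\item The curves $c_{i-1}$ and $c_i$ coincide outside an interval of $S^1$, and both map this
interval into the interior of $D_i$.
\item The circle $\partial D_i$ avoids the crossings of $c_i$ and meets $c_i$ transversely in
$k_i$ points, where $k_i\rho_i<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=Re^{-L/\epsilon}$. Choose a partition of unity $\phi_1,\dots,\phi_q$ on $S^1$, supported
in closed intervals whose images under every $\gamma_t$ have diameter less than $r/2$. For a large
integer $N$, put $m=qN$ and
$$\tau_0=0,\qquad \tau_i=\tau_{i-1}+\phi_j/N\quad (j\equiv i \bmod q),\qquad
c_i(s)=\gamma_{\tau_i(s)}(s).$$
Then $\tau_m=1$, and each $\tau_i$ is within $O(1/N)$ of a constant in $C^1$. For large $N$,
therefore, (1) holds and the lengths are less than $L$. Moreover, $c_{i-1}$ and $c_i$ coincide
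outside an interval which they both map into the open ball of radius $r$ around some point $x_i$
of the image of $\gamma$.

These properties survive a small perturbation of $\gamma$. Normal curves form an open dense subset
of $C^\infty(S^1,M)$ (\cite{W}, \cite[Chapter III, \S3]{GG}). Since $c_i$ is the restriction of
$\gamma$ to an embedded circle in $[0,1]\times S^1$, every small perturbation of $c_i$ is induced
by one of $\gamma$. Hence the homotopies for which $c_i$ is normal form an open dense set, and
one perturbation makes all $m+1$ curves normal.

Finally, let $k(\rho)$ be the number of $s\in S^1$ such that $c_i(s)$ is at distance $\rho$
from $x_i$. We have
$$\int_r^R k(\rho)\,d\rho\leq \length(c_i)<L=\int_r^R\frac{\epsilon}{\rho}\,d\rho,$$
so $k(\rho)\rho<\epsilon$ on a set of positive measure. By Sard's theorem, this set contains a
radius $\rho_i$ whose circle is transverse to $c_i$ and avoids its crossings. Let $D_i$ be the
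disc of this radius around $x_i$.
\end{proof}

Property (3) lets us shrink $D_i$ at little cost. Let $A_i$ be a collar
$\{\rho_i\leq u\leq\rho_i'\}$ so thin that $\rho_i'<R$, that $k_i\rho_i'<\epsilon$, and that $c_i$
meets it in $k_i$ disjoint arcs transverse to the circles $u=\text{const}$. We say that a piecewise
smooth curve \emph{follows $c_i$ in $A_i$} if it meets $A_i$ only in these arcs, and runs through
each of them at most once.

\begin{lemma}
\label{lem:shrink}
For each $i$ there is a smooth family of maps $\Phi_\lambda:M\to M$, $0\leq\lambda\leq1$, equal to
the identity outside $D_i\cup A_i$, such that $\Phi_1$ is the identity, $\Phi_\lambda$ is a
diffeomorphism for $\lambda>0$, and $\Phi_0(D_i)$ is a point. If $b$ follows $c_i$ in $A_i$, then
$$\length(\Phi_\lambda\circ b)\leq\length(b)+\epsilon.$$
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth non-decreasing function equal to $0$ on $[0,\rho_i]$ and to $1$ near
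$\rho_i'$. On $D_i\cup A_i$, set
$$\Phi_\lambda(u,\theta)=\big((\lambda+(1-\lambda)\chi(u))\,u,\ \theta\big).$$
Since $G$ is increasing, the angular component of a tangent vector never gets longer. In $D_i$,
neither does the radial component. The image of each of the $k_i$ arcs in $A_i$ is monotone in $u$,
so its radial component contributes at most $\rho_i'$ to its length. The total increase is at most
$k_i\rho_i'<\epsilon$.
\end{proof}

We now come to the key lemma. A \emph{tangle} in a disc is a finite collection of immersed arcs
and closed curves, called \emph{strands}, which intersect only in interior transverse double points.
The arcs end at distinct points of the boundary. Let $X$ be the set of these points. For a
pairing $\mu$ of $X$, let $n_\mu(T)$ be the number of smoothings of the tangle $T$ which have no
closed component and whose arcs pair $X$ according to $\mu$. This number vanishes unless $\mu$ is
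\emph{non-crossing}, that is, realized by disjoint arcs.

\begin{lemma}
\label{lem:skein}
Let $T$ and $T'$ be tangles without closed strands whose arcs pair $X$ in the same way. Then
$n_\mu(T)\equiv n_\mu(T') \pmod 2$ for every $\mu$.
\end{lemma}

\begin{proof}
For any tangle $S$ with endpoints $X$ and any $Y\subset X$, let $f_S(Y)\in\Z/2$ count the ways of
orienting all strands of $S$ so that $Y$ is the set of initial points of its arcs. If $S$ has a
closed strand, then reversing that strand shows that $f_S=0$. Otherwise $f_S$ depends only on the
pairing $\mu$ given by $S$, and we call it $f_\mu$. Explicitly, $f_\mu(Y)=1$ exactly when $Y$
contains one point from each pair. In particular, $f_T=f_{T'}$.

If $S_1$ and $S_2$ come from $S$ by the two reconnections at one crossing, then
$$f_S+f_{S_1}+f_{S_2}=0.$$
Indeed, these three tangles realize the three pairings of the four ends at the crossing. Fix any
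orientation of the pieces that remain when a small disc around the crossing is removed. If exactly
two of the four ends are incoming, the orientation extends to exactly two of the three tangles.
Otherwise it extends to none of them. Applying this relation at every crossing, we obtain
$$\sum_\mu n_\mu(T)f_\mu=f_T=f_{T'}=\sum_\mu n_\mu(T')f_\mu,$$
where $\mu$ runs over the non-crossing pairings.

It remains to see that these $f_\mu$ are linearly independent. Number the points of $X$ in order
around the boundary, and let $Y_\mu$ consist of the smaller number from each pair of $\mu$. This
set determines $\mu$, as the positions of the opening brackets determine a bracketing. From any
non-empty collection of non-crossing pairings, choose $\mu$ for which the sum of the elements of
$Y_\mu$ is least. If $\mu'$ is in the collection and $f_{\mu'}(Y_\mu)=1$, then $Y_\mu$ contains one
number from each pair of $\mu'$. By minimality it is always the smaller one, so $\mu'=\mu$. Hence
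the functions in the collection add up to $1$ at $Y_\mu$, and their sum is not zero.
\end{proof}

We apply this to the curves $c_i$. Since no $\gamma_t$ is constant, we can take $2R$ to be less
than the smallest diameter of a curve in $\gamma$. Then neither $c_{i-1}$ nor $c_i$ is contained in
$D_i$. By property (2), these curves meet $D_i$ in tangles $T$ and $T'$ which have the same
non-empty set of endpoints, pair them in the same way, and have no closed strands.

Fix the two reconnections at each crossing of each $c_i$, using the same ones for $c_{i-1}$ and
$c_i$ outside $D_i$. We make them in discs so small that every smoothing has length less than $L$,
and that the discs for $c_{i-1}$ and $c_i$ avoid $A_i$. Let $\mathcal R_i$ be the set of resolutions
of $c_i$; we regard these sets as disjoint. Call two elements of $\mathcal R_{i-1}\cup\mathcal R_i$
\emph{linked in $D_i$} if they coincide outside $D_i$ and their arcs inside $D_i$ give the same
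pairing. This is an equivalence relation.

\begin{lemma}
\label{lem:link}
Linked resolutions are isotopic, as unoriented curves, through curves of length less than
$L+\epsilon$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be linked in $D_i$. Two systems of disjoint arcs in a disc which agree near the
boundary and give the same pairing are isotopic relative to a neighbourhood of the boundary.
(This is the smooth Schoenflies theorem, together with the connectedness of the group of
diffeomorphisms of a disc fixed near its boundary \cite{S}.) Hence there is an isotopy $b_v$ from
$a$ to $b$ supported in $D_i$, with no control on lengths.

As $\lambda\to0$, the length of $\Phi_\lambda\circ b_v$ tends, uniformly in $v$, to that of
$\Phi_0\circ a$. This is less than $L+\epsilon$ by Lemma \ref{lem:shrink}. So for a small
$\lambda>0$ we can shrink $a$ to $\Phi_\lambda\circ a$, follow $\Phi_\lambda\circ b_v$ to
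$\Phi_\lambda\circ b$, and expand again to $b$. The first and last stages obey the length bound
by Lemma \ref{lem:shrink}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Consider a class of resolutions linked in $D_i$, and let $\mu$ be their common pairing. The members
of the class are obtained by completing their common outer part with any smoothing of $T$ or of
$T'$ that has pairing $\mu$ and no closed component. The class thus has $n_\mu(T)+n_\mu(T')$ members,
and this number is even by Lemma \ref{lem:skein}.

The curve $c_0$ is simple, so it is its own only resolution. Let $\mathcal C$ be the set of all
resolutions that can be reached from $c_0$ by a sequence of links, in any of the discs. Then
$\mathcal C\cap(\mathcal R_{i-1}\cup\mathcal R_i)$ is a union of classes, so
$$|\mathcal C\cap\mathcal R_{i-1}|\equiv|\mathcal C\cap\mathcal R_i|\pmod 2.$$
Since $|\mathcal C\cap\mathcal R_0|=1$, the set $\mathcal C$ contains a resolution of $c_m$.
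Lemma \ref{lem:link} turns the sequence of links leading to it into the required isotopy. If
$\gamma_1$ is simple, then so is $c_m$, and the isotopy ends at $\pm c_m$, a small perturbation of
$\pm\gamma_1$.
\end{proof}

\textbf{Remark.} Theorem $1.1'$ of \cite{CL} says in addition that each curve of the isotopy is made
of the same arcs as a small perturbation of some $\gamma_t$, apart from arcs of arbitrarily small
total length on both curves. Our isotopy has this property as well. The length of $\gamma_t$ inside a
ball of radius $2R$ tends to zero with $R$, uniformly in $t$ and in the center. Otherwise, by
compactness, some $\gamma_t$ would have positive length on the preimage of a point, where its
derivative vanishes almost everywhere. We can therefore assume that $c_{i-1}$ and $c_i$ have length
less than $\epsilon$ in $D_i\cup A_i$. The curves in Lemma \ref{lem:link} differ from $c_i$ only in
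this set and in the small discs around the crossings, and there they have length $O(\epsilon)$.

That theorem also allows constant curves. If $\gamma_1$ is a point, prolong $\gamma$ so that it ends
at a small circle around this point, and contract the circle afterwards. Any other constant curves
are removed by a small perturbation that makes $\gamma_t(0)\neq\gamma_t(\frac12)$ for all $t$, where
$S^1=\R/\Z$.

\section{The orientation of the final curve}

In this section we prove Theorem \ref{thm:main}. The only question left is whether the isotopy
ends at $\gamma_1$ or at $-\gamma_1$. As in \cite[Section 3]{CL}, this is an issue on just two
surfaces, and a degree decides it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
No $\gamma_t$ is constant, so Theorem \ref{thm:general} applies. If $\gamma_1$ is not homotopic to
$-\gamma_1$, we are done. Otherwise, a non-trivial element of $\pi_1(M)$ is conjugate to its inverse.
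This is impossible in a free group, so $M$ is closed. It is impossible on the sphere and on the
torus. It is also impossible on a hyperbolic surface, where the conjugating deck transformation would
reverse an axis and so have a fixed point. Thus $M$ is $\R P^2$ or the Klein bottle. We will orient
all resolutions so that links preserve orientation, and so that $c_0$ and $c_m$ keep their own
orientations.

Let $c$ be one of the curves $c_i$. It is homotopic to $-c$, so $2c=\partial W$ for an integral
singular $2$-chain $W$. Given a point $x\notin c$ and a local orientation at $x$, let $w_c(x)$ be
the multiplicity of $W$ at $x$, that is, its class in $H_2(M,M\setminus\{x\})\cong\Z$. This does not
depend on $W$, because $H_2(M;\Z)=0$. It behaves like twice a winding number:
\begin{enumerate}
\item[(a)] $w_c$ is locally constant, and changes sign with the local orientation.
\item[(b)] $w_c$ is greater by $2$ on the left of an arc of $c$ than on its right.
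\item[(c)] $w_{c_{i-1}}=w_{c_i}$ outside $D_i$, since $c_i-c_{i-1}$ bounds a chain in $D_i$.
\end{enumerate}

We claim that if $c$ is simple, then $w_c=1$ on its left. Suppose that $c$ separates $M$. One side is
then non-orientable, and $w_c=0$ there by (a). By (b), $w_c=\pm2$ on the other side, which is therefore
orientable. The first side has Euler characteristic at most $0$, and $M$ has Euler characteristic at
least $0$. So the second side is a disc, which contradicts the non-contractibility of $c$. Hence
$M\setminus c$ is connected, $|w_c|$ is constant, and (b) proves the claim.

By (a) and (b), all values of $w_c$ have the same parity. They are odd for $c_0$ by the claim, and so
they are odd for every $c_i$ by (c). We can thus orient each component of $M\setminus c$ by the rule
$$w_c\equiv1\pmod 4.$$
By (b), this orientation flips across each edge of $c$, so the two sides of an edge induce the same
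boundary orientation on it. A reconnection at a crossing joins edges that bound a common quadrant,
and their orientations fit together. Every resolution is therefore oriented.

By (c), resolutions linked in $D_i$ have the same orientation on their common part outside $D_i$.
The isotopy of Lemma \ref{lem:link} returns this part to its place, so it respects the orientations.
By the claim, $c_0$ and $c_m$ receive their own orientations. The isotopy thus ends at $c_m$ with the
correct orientation, and a final reparametrization completes the proof.
\end{proof}

\section{Contracting a curve traversed twice}

In this section we prove Theorem \ref{thm:double}. Chambers and Liokumovich follow one crossing of a
perturbation of $2\alpha$ through the Reidemeister moves. We start from a similar perturbation and pair
its crossings as they do, but Lemmas \ref{lem:fragment} and \ref{lem:shrink} let us simply count
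crossings. The count is a version, modulo $2$, of a coefficient of Turaev's cobracket \cite{T}.

\begin{proof}[Proof of Theorem \ref{thm:double}]
Write $a\simeq b$ if $a$ and $b$ are homotopic through piecewise smooth curves of length less than
$L+\epsilon$, and suppose that $\alpha$ is not equivalent to a point. Each crossing of a normal curve
$c$ splits it into two loops. Call the crossing \emph{good} if both loops are equivalent to $\alpha$,
and let $\nu(c)$ be the number of good crossings.

We may assume that $\alpha:\R/\Z\to M$ is normal and that $\alpha(\frac12)$ is not a crossing. Since
$M$ is orientable, $\alpha$ has a unit normal field $n$. For small $\delta>0$, the curve
$$\beta(s)=\exp_{\alpha(2s)}\big(\delta\cos(2\pi s)\,n(2s)\big)$$
is a normal perturbation of $2\alpha$. It has one crossing at the parameters $\frac14$ and $\frac34$,
which is good, and four further crossings near each crossing of $\alpha$. The shift
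$s\mapsto s+\frac12$ preserves $2\alpha$ and divides these four into two pairs. The crossings in a pair
cut out the same two loops in the limit $\delta\to0$, so for small $\delta$ both are good or neither is.
Hence $\nu(\beta)$ is odd.

Apply Lemma \ref{lem:fragment} to a contraction of $\beta$ through curves of length less than $L$.
Taking $c_0$ close enough to $\beta$, we have $\nu(c_0)=\nu(\beta)$. The curve $c_m$ lies in a small ball,
where radial shrinking contracts its loops without lengthening them, so $\nu(c_m)=0$. We obtain a
contradiction by showing that $\nu(c_{i-1})\equiv\nu(c_i)\pmod2$.

By Lemma \ref{lem:shrink}, each loop of $c_{i-1}$ or $c_i$ is equivalent to its image under $\Phi_0$.
At a crossing outside $D_i$, these images are the same for the two curves, so the crossing is good for
both or for neither. A crossing of a strand in $D_i$ with itself is never good, since one of its loops
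is collapsed to a point. Finally, fix two distinct strands in $D_i$. Up to reparametrization, all
crossings between them, on either curve, give the same two images. So all of these crossings are good or
none is. Their number is odd exactly when the endpoints of the two strands alternate on $\partial D_i$,
and so has the same parity for $c_{i-1}$ and $c_i$.
\end{proof}

\end{document}
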